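# A space of size ω₃ and spread ω₁, without morasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irrgang proved that if there is a simplified (ω₁,2)-morass, then a ccc forcing of size ω₁ adds a zero-dimensional Hausdorff topology on ω₃ with spread ω₁. We give an elementary proof of about one page, which also shows that the morass is unnecessary: adding ω₁ Cohen reals to any model of ZFC produces such a space.

## 1. Introduction

The *spread* $s(X)$ of an infinite Hausdorff space $X$ is the supremum of the sizes of its discrete subspaces. The *hereditary density* $hd(X)$ is the least cardinal $\kappa$ such that every subspace has a dense subset of size at most $\kappa$. Clearly $s(X)\le hd(X)$.

### Previous results

Hajnal and Juhász [3] proved that $|X|\le 2^{2^{s(X)}}$. Consistent examples showing that the second exponential is needed were obtained by Hajnal and Juhász [4] by forcing, by Fedorchuk [2] from ♢, and by Juhász and Shelah [7] with large continuum. Another classical route to such examples is a transfinite recursion using Silver's principle $W$. This principle supplies a Kurepa tree with a guessing property, and in $L$ it is obtained from a morass (see [6, 8]). Dow and Juhász [1] ask whether it is consistent that $|X|\le 2^{s(X)}$ for all regular $X$.

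Our subject is the main theorem of [5] (Theorem 4.9 there).

**Theorem (Irrgang).** *If there is a simplified $(\omega_1,2)$-morass, then there is a ccc forcing of size $\omega_1$ that adds a zero-dimensional Hausdorff topology on $\omega_3$ with spread $\omega_1$.*

Irrgang's proof thins out the poset of finite partial functions from $\omega_3\times\omega_2$ to $2$ by two recursions along the morass. It obtains the ccc from a theory of finite support systems, and it proves the Hausdorff property and the bound on the spread by further inductions along the morass. I know of no later simplification.

### What is new

We prove the same conclusion with no hypothesis.

**Theorem 1 (ZFC).** *There is a ccc forcing of size $\omega_1$ that adds a zero-dimensional Hausdorff topology on $\omega_3$ with spread $\omega_1$.*

Section 2 contains the whole proof. The topology is given by one formula, and its spread is bounded by one counting argument and one density argument. The proof uses no morass, Kurepa tree, guessing principle, recursive construction or assumption on cardinal arithmetic. Its only prerequisites are the Δ-system lemma and the basic facts about forcing.

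Section 3 is not needed for Theorem 1. It observes that the forcing is equivalent to adding $\omega_1$ Cohen reals, shows that the space has hereditary density $\omega_1$, and proves a version for other cardinals.

**Theorem 2.** *If $\kappa$ is an infinite cardinal with $2^{<\kappa}=\kappa$, then adding $\kappa$ Cohen reals produces a zero-dimensional Hausdorff space $X$ with $|X|=2^{\kappa^+}$ and $s(X)=hd(X)=\kappa$.*

Several ingredients have precedents. Roitman [10] obtained an S-space from a Cohen real. Composing a generic function with ground-model injections is a device of Todorčević [11]. Taking the branches of a tree as points, with one clopen set for each node, is in the spirit of Fedorchuk [2] and of Koszmider's T-algebras [9]. Ground-model branches are also used in the last section of [1], for the dual problem about hereditarily Lindelöf spaces. Lemma 1 is a ramification argument of the Erdős–Rado type.

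### Notation

We write ${}^{\alpha}2$ and ${}^{<\alpha}2$ for the sets of binary sequences of length $\alpha$ and of length less than $\alpha$. The length of $t$ is $\ell(t)$. If neither of two sequences $u,v$ extends the other, then $\Delta(u,v)$ is the first position at which they differ.

## 2. Proof of Theorem 1

### Ground-model data

Let $\theta$ be the least cardinal with $2^\theta\ge\omega_2$, and let $\lambda$ be the least cardinal with $2^\lambda\ge\omega_3$. (Under GCH, $\theta=\omega_1$ and $\lambda=\omega_2$.) Put $T={}^{<\lambda}2$. Then $\omega\le\theta\le\omega_1$ and $\lambda\le\omega_2$, and minimality gives

$$|{}^{<\theta}2|\le\omega_1,\qquad |T|\le\omega_2\le 2^\theta .$$

Fix the following objects:

* a set $X\subseteq{}^{\lambda}2$ of size $\omega_3$;
* an injection $e_t:\ell(t)\to\omega_1$ for each $t\in T$;
* functions $d_\eta:T\to2$, for $\eta<\theta$, such that every finite partial function from $T$ to $2$ is contained in some $d_\eta$.

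The last item is the Hewitt–Marczewski–Pondiczery theorem. Explicitly, choose distinct points $r_t\in{}^\theta2$ for $t\in T$, list the clopen subsets of the Cantor cube ${}^\theta 2$ as $K_\eta$ $(\eta<\theta)$, and let $d_\eta(t)=1$ if and only if $r_t\in K_\eta$. This works because disjoint finite sets are separated by a clopen set.

All these symbols, including $T$ and $X$, keep their ground-model meaning below.

### The forcing

Let $P$ be the set of finite partial functions $p$ from $\omega_1$ to $\theta$ such that $p(\xi)\le\xi$ for all $\xi\in\operatorname{dom}p$, ordered by extension. Then $|P|=\omega_1$. Each coordinate has only countably many possible values, so $P$ is ccc by the Δ-system lemma. In particular it preserves cardinals.

Let $G$ be $P$-generic over $V$, and put $g=\bigcup G:\omega_1\to\theta$.

### The space

In $V[G]$, define $F_x:T\to2$ for each $x\in X$ by

$$
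F_x(t)=
\begin{cases}
x(\ell(t)) & \text{if } t\subseteq x,\\[2pt]
d_{\,g(e_t(\Delta(x,t)))}(t) & \text{otherwise.}
\end{cases}
\tag{1}
$$

If $x\ne y$, then $F_x$ and $F_y$ differ at $t=x\restriction\Delta(x,y)$. So $x\mapsto F_x$ identifies $X$ with a subset of the Cantor cube ${}^T2$. Give $X$ the subspace topology, which is zero-dimensional and Hausdorff. The basic neighbourhoods of $y\in X$ are the sets

$$\{z\in X: F_z\restriction a=F_y\restriction a\},\qquad a\subseteq T\text{ finite}.$$

### The spread

**Lemma 1** (in $V$). *If $Y\subseteq X$ and $|Y|\ge\omega_2$, then for some $y\in Y$ the set*

$$D_y=\{\Delta(y,z):z\in Y\setminus\{y\}\}$$

*has size at least $\theta$.*

*Proof.* For $y\in Y$, let $y^*$ be the sequence that lists the bits $y(\gamma)$, $\gamma\in D_y$, in increasing order of $\gamma$.

Let $y,z\in Y$ be distinct, and put $\gamma=\Delta(y,z)$. Then $\gamma\in D_y\cap D_z$. Also $D_y\cap\gamma=D_z\cap\gamma$, because $y\restriction\gamma=z\restriction\gamma$. Hence $y^*$ and $z^*$ differ, and their first difference is at

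$$\Delta(y^*,z^*)=\operatorname{otp}\bigl(D_y\cap\Delta(y,z)\bigr). \tag{2}$$

Thus $y\mapsto y^*$ is injective. Since $|{}^{<\theta}2|\le\omega_1$, some $y^*$ has length at least $\theta$. ∎

**Lemma 2.** *Let $y\in X$, and let $Z\subseteq X\setminus\{y\}$ belong to $V$. If $\{\Delta(y,z):z\in Z\}$ has size at least $\theta$, then in $V[G]$ the point $y$ is in the closure of $Z$.*

*Proof.* Let $a\subseteq T$ be finite. We must find $z\in Z$ with $F_z\restriction a=F_y\restriction a$. Choose $\eta<\theta$ with $d_\eta\restriction a=F_y\restriction a$. For $t\in a$, let $\delta_t\le\ell(t)$ be the length of the longest common initial segment of $y$ and $t$. The set

$$D=\{\Delta(y,z):z\in Z\}\setminus\{\delta_t:t\in a\}$$

belongs to $V$ and has size at least $\theta$.

*Step 1: there is $\gamma\in D$ such that $g(e_t(\gamma))=\eta$ for all $t\in a$ with $\gamma<\delta_t$.*

We argue by density in $V$. Let $p\in P$. The set $\eta\cup\operatorname{dom}p$ has size less than $\theta$, the maps $e_t$ are injective, and $a$ is finite. So we can choose

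$$\gamma\in D\setminus\bigcup_{t\in a}e_t^{-1}[\eta\cup\operatorname{dom}p].$$

The ordinals $e_t(\gamma)$, for $t\in a$ with $\gamma<\delta_t$, are at least $\eta$ and lie outside $\operatorname{dom}p$. Giving all of them the value $\eta$ extends $p$ to a condition that forces the assertion.

*Step 2: if $z\in Z$ and $\Delta(y,z)=\gamma$, then $F_z(t)=F_y(t)$ for all $t\in a$.*

Since $\gamma\ne\delta_t$, there are two cases.

* If $\delta_t<\gamma$, then $y$ and $z$ agree up to and including position $\delta_t$. So (1) gives $F_z(t)=F_y(t)$.
* If $\gamma<\delta_t$, then $y$ and $t$ agree up to and including position $\gamma$. So $\Delta(z,t)=\gamma$, and Step 1 gives $F_z(t)=d_\eta(t)=F_y(t)$. ∎

Now let $A\in V[G]$ be a subset of $X$, with name $\dot A$. Then

$$A=\bigcup_{p\in G}Y_p,\qquad\text{where } Y_p=\{x\in X:p\Vdash\check x\in\dot A\}\in V. \tag{3}$$

Suppose $|A|\ge\omega_2$. Since $|P|=\omega_1$, some $Y_p\subseteq A$ has size at least $\omega_2$. By Lemmas 1 and 2, some $y\in Y_p$ lies in the closure of $Y_p\setminus\{y\}$. So $A$ is not discrete, and therefore $s(X)\le\omega_1$.

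Finally, take the topological sum of $X$ and a discrete space of size $\omega_1$. It is zero-dimensional and Hausdorff, has size $\omega_3$, and has spread exactly $\omega_1$. A bijection transfers its topology to $\omega_3$. This proves Theorem 1. ∎

## 3. Complements

### The forcing is Cohen forcing

Split $\omega_1$ into consecutive blocks of order type $\omega$. Then $P$ is the finite support product of its restrictions to these blocks, and each restriction is countable and atomless. So $P$ is equivalent to adding $\omega_1$ Cohen reals.

For infinite $\mu$, there are at most $(\omega_1^{\omega})^\mu=2^\mu$ nice $P$-names for subsets of $\mu$. Thus $P$ preserves the continuum function. Over a model of GCH we therefore recover Irrgang's corollary: GCH holds in the extension, and there is a zero-dimensional Hausdorff space with spread $\omega_1$ and size $2^{2^{\omega_1}}$.

### Hereditary density

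The coding in Lemma 1 gives slightly more.

**Lemma 3.** *Let $\theta$ and $\lambda$ be any infinite cardinals, and let $Y\subseteq{}^\lambda2$. There is $Z\subseteq Y$ with $|Z|\le|{}^{<\theta}2|$ such that $\{\Delta(y,z):z\in Z\}$ has size at least $\theta$ for every $y\in Y\setminus Z$.*

*Proof.* Define $D_y$ and $y^*$ as in Lemma 1. The proof of (2) used no assumption on cardinalities, so (2) still holds. For each $u\in{}^{<\theta}2$, choose $z_u\in Y$ with $u\subseteq z_u^*$ if there is such a point. Let $Z$ be the set of chosen points.

Let $y\in Y\setminus Z$. By (2), the only $z\in Y$ with $y^*\subseteq z^*$ is $y$ itself. Hence $y^*$ has length at least $\theta$, since otherwise $y=z_{y^*}\in Z$.

Given $\xi<\theta$, choose $w\in Y$ such that $\Delta(y,w)$ is the $\xi$-th element of $D_y$. By (2), $\Delta(y^*,w^*)=\xi$. Put $u=w^*\restriction(\xi+1)$. Then $\Delta(y^*,z_u^*)=\xi$, so by (2) again $\Delta(y,z_u)$ is the $\xi$-th element of $D_y$. Thus $\{\Delta(y,z):z\in Z\}$ contains the first $\theta$ elements of $D_y$. ∎

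Apply Lemma 3 in $V$ to each set $Y_p$ in (3), obtaining $Z_p\subseteq Y_p$ of size at most $\omega_1$. By Lemma 2, $Z_p$ is dense in $Y_p$. So $\bigcup_{p\in G}Z_p$ is a dense subset of $A$ of size at most $\omega_1$. Hence the space of Theorem 1 has hereditary density $\omega_1$.

### Proof of Theorem 2

In $V$, put $\theta=\kappa$, $\lambda=\kappa^+$, $X={}^\lambda2$ and $T={}^{<\lambda}2$. Then $|T|=2^\kappa$. For $t\in T$, fix injections $e_t:\ell(t)\to\kappa$ and pairwise distinct $r_t\in{}^\kappa2$.

Force with the finite partial functions from ${}^{<\kappa}2$ to $2$, and let $c$ be the generic function. Since $2^{<\kappa}=\kappa$, this is the forcing that adds $\kappa$ Cohen reals. It is ccc and has size $\kappa$, so it preserves cardinals and the values of $2^\kappa$ and $2^{\kappa^+}$. Define the topology as before, replacing the second line of (1) by

$$F_x(t)=c\bigl(r_t\restriction e_t(\Delta(x,t))\bigr).$$

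The first line of (1) again makes $x\mapsto F_x$ injective.

We check Lemma 2 for this space. Let $y,Z,a,\delta_t,D$ be as in its proof, and put $\varepsilon=F_y\restriction a$. This finite function belongs to $V$. Choose $\eta<\kappa$ such that the sequences $r_t\restriction\eta$, for $t\in a$, are distinct. Given a condition $p$, let $L$ be the finite set of lengths of the sequences in $\operatorname{dom}p$, and choose

$$\gamma\in D\setminus\bigcup_{t\in a}e_t^{-1}[\eta\cup L].$$

The sequences $r_t\restriction e_t(\gamma)$, for $t\in a$ with $\gamma<\delta_t$, are distinct and lie outside $\operatorname{dom}p$. So we can extend $p$ by giving them the respective values $\varepsilon(t)$. By genericity, some $\gamma\in D$ satisfies

$$c(r_t\restriction e_t(\gamma))=F_y(t)\qquad\text{for all }t\in a\text{ with }\gamma<\delta_t.$$

This replaces Step 1, and the two cases of Step 2 finish the proof of Lemma 2.

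By (3), every subset of $X$ in the extension is a union of at most $\kappa$ ground-model sets. By Lemmas 2 and 3, each of these has a dense subset of size at most $2^{<\kappa}=\kappa$. Hence $hd(X)\le\kappa$. Taking the sum with a discrete space of size $\kappa$ makes both the spread and the hereditary density equal to $\kappa$. ∎

In particular, one Cohen real always adds a hereditarily separable zero-dimensional Hausdorff space of size $2^{\omega_1}$. Over a model of GCH, Theorem 2 applies to every infinite $\kappa$ and gives a space with spread $\kappa$ and size $2^{2^\kappa}$.

## References

These works are cited for context and credit. The proofs above do not depend on them.

1. A. Dow and I. Juhász, *All spaces of countable spread can be small*, arXiv:2512.23544 (2025).
2. V. V. Fedorchuk, *The cardinality of hereditarily separable bicompacta*, Dokl. Akad. Nauk SSSR 222 (1975), 302–305.
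3. A. Hajnal and I. Juhász, *Discrete subspaces of topological spaces*, Indag. Math. 29 (1967), 343–356.
4. A. Hajnal and I. Juhász, *A consistency result concerning hereditarily α-separable spaces*, Indag. Math. 35 (1973), 301–307.
5. B. Irrgang, *Forcings constructed along morasses*, J. Symbolic Logic 76 (2011), 1097–1125; arXiv:0810.5641.
6. I. Juhász, *Consistency results in topology*, in Handbook of Mathematical Logic, North-Holland, 1977.
7. I. Juhász and S. Shelah, *How large can a hereditarily separable or hereditarily Lindelöf space be?*, Israel J. Math. 53 (1986), 355–364.
8. A. Kanamori, *Morasses in combinatorial set theory*, in Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983.
9. P. Koszmider, *Forcing minimal extensions of Boolean algebras*, Trans. Amer. Math. Soc. 351 (1999), 3073–3117.
10. J. Roitman, *Adding a random or a Cohen real: topological consequences and the effect on Martin's axiom*, Fund. Math. 103 (1979), 47–60.
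11. S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
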